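\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{EXAMPLE}[THM]{Example}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\lex}{lex}

\begin{document}

\title[Springer fibers and unions of Schubert varieties]{Springer fibers and unions of Schubert varieties beyond three rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Precup and Tymoczko showed that a Springer fiber whose partition has at most three rows or two columns has the Betti numbers of a union of Schubert varieties in the same flag variety. We prove this for every partition with at most four rows and, for each $r$, for all but finitely many partitions with at most $r$ rows. We also prove it for hooks and, using the recently announced Eisenbud--Green--Harris theorem, whenever all rows but one have equal length.
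\end{abstract}

\maketitle

\section{Introduction}

This paper compares the Betti numbers of two kinds of subvarieties of the flag variety $\B=GL_n(\C)/B$. The Springer fiber $\B^X$ of a nilpotent matrix $X$ is the variety of complete flags preserved by $X$. Its Poincar\'e polynomial
\[
P_\lambda(q)=\sum_d b_d(\lambda)q^d,\qquad b_d(\lambda)=\dim H^{2d}(\B^X),
\]
depends only on the partition $\lambda$ of $n$ whose rows are the sizes of the Jordan blocks of $X$. A union of Schubert varieties corresponds to a lower ideal $I$ in the Bruhat order on $S_n$, and has Poincar\'e polynomial $\sum_{w\in I}q^{\ell(w)}$. We call $\lambda$ \emph{realizable} if $P_\lambda$ has this form.

A conjecture growing out of work of Harada and Tymoczko \cite{HT} predicts that every nilpotent Hessenberg variety in $\B$ has the Betti numbers of a union of Schubert varieties. In particular, every partition should be realizable. Precup and Tymoczko proved this for at most three rows or two columns \cite{PT}, and extended their result to parabolic Hessenberg varieties of the same Jordan types \cite{PT2}. Their ideal consists of the \emph{Schubert points}, the permutations whose codes are the exponent vectors of the Garsia--Procesi monomials \cite{GP,M}. They also showed that the Schubert points fail to form an ideal for $(3,1,1,1)$, and left open whether this partition is realizable. Precup and Richmond later found, for every $\lambda$, Schubert classes that restrict to a basis of $H^*(\B^X)$ \cite{PR}, but their theorem does not supply a Bruhat ideal.

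Our main result allows any fixed number of rows.

\begin{THM}\label{main}
Let $X\in\mathfrak{gl}_n(\C)$ be nilpotent of Jordan type $\lambda$. Then $\B^X$ has the Betti numbers of a union of Schubert varieties in $GL_n(\C)/B$ in each of the following cases:
\begin{enumerate}
\item $\lambda$ has at most four rows;
\item $\lambda$ has at most $r$ rows and $n\ge n_0(r)$, where $r$ is arbitrary and $n_0(r)$ depends only on $r$;
\item all rows of $\lambda$, with at most one exception, have the same length.
\end{enumerate}
\end{THM}

Part (2) places no condition on the relative lengths of the rows. Part (3) includes hooks and rectangles. Except for hooks, it relies on the Eisenbud--Green--Harris theorem from the preprint \cite{O}; parts (1) and (2) do not. We do not prove that every partition is realizable, and we do not compute $n_0(r)$.

\begin{EXAMPLE}
For $\lambda=(3,1,1,1)$, take all $w\in S_6$ having at most three inversions $i<j$ with $j\ge4$. By Example \ref{hooks} they form a Bruhat ideal with Poincar\'e polynomial
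\[
1+5q+14q^2+29q^3+35q^4+26q^5+10q^6=P_\lambda(q).
\]
\end{EXAMPLE}

We replace the Schubert points by other sets with the same number of elements of each length. The tools are compression and lexicographic segments, as in the theory of Hilbert functions \cite{CL,MM}. Bolognini and Sentinelli use codes to pass from Bruhat intervals to multicomplexes \cite{BS}, and we need to go in the opposite direction. The Clements--Lindstr\"om theorem does not do this by itself. It makes the coordinate with the smallest range the most significant, whereas Bruhat order calls for the reverse.

Sections \ref{background} and \ref{lexsec} collect facts about codes and lexicographic order. Section \ref{outline} reduces Theorem \ref{main} to four propositions, which are proven in Sections \ref{foursec}--\ref{largesec}. Section \ref{open} states what remains open.

\section{Background on Schubert varieties and Springer fibers}\label{background}

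A \emph{word} is a finitely supported sequence $a=(a_1,a_2,\dots)$ of nonnegative integers. Its \emph{degree} is $|a|=\sum a_i$. For a set $S$ of words, $S_d$ is its subset of degree $d$ and $S(q)=\sum|S_d|q^d$. For a polynomial $f$, we write $f_d$ for the coefficient of $q^d$. The \emph{shadow} $\partial S$ consists of the words obtained from words of $S$ by lowering one entry by $1$. We call $S$ a \emph{multicomplex} if $\partial S\subseteq S$. Put $[m]=1+q+\dots+q^{m-1}$ and $[m]!=[1]\cdots[m]$. Products of the polynomials $[m]$ have symmetric, log-concave coefficients.

For $2\le L\le\infty$, let $\cC^L$ be the set of words with $a_i<\min(i,L)$ for all $i$. Let $\cC^L_n$ be the subset supported in the first $n$ positions. We omit $L$ when it is $\infty$. The \emph{code} of $w\in S_n$ is given by $a_j=\#\{i<j: w(i)>w(j)\}$. It identifies $S_n$ with $\cC_n$ and length with degree.

\begin{lem}\label{cover}
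Suppose $a$ covers $a'$ in Bruhat order. Then there are $i<j$ and $c\ge0$ such that $a'_i=a_i+c<a_j$ and $a'_j=a_j-c-1$, and all other entries agree.
\end{lem}

\begin{proof}
The cover exchanges values $w(i)>w(j)$, where $i<j$ and no position between $i$ and $j$ holds an intermediate value. Thus only $a_i$ and $a_j$ can change. The entry $a'_i$ counts the $p<i$ with $w(p)>w(j)$, so $a_i\le a'_i<a_j$. Finally $|a'|=|a|-1$.
\end{proof}

Call a multicomplex $S\subseteq\cC^L_n$ \emph{stable} if it is closed under moving one unit to an earlier position whenever the result lies in $\cC^L$. Lemma \ref{cover} gives the following.

\begin{cor}\label{stable}
A stable multicomplex in $\cC_n^L$ is a Bruhat ideal of $S_n$.
\end{cor}

Let $\lambda$ be a partition of $n$ with $h$ rows, and put $d_\lambda=\sum(i-1)\lambda_i$. For $0\le k<h$, obtain $\lambda^{(k)}$ by shortening row $k+1$ by one box and sorting the rows. Starting from the empty word, define
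\begin{equation}\label{rec}
M(\lambda)=\bigsqcup_{k=0}^{h-1}M(\lambda^{(k)})\times\{k\}\subseteq\cC_n .
\end{equation}
This is the set of codes of the Schubert points. A \emph{lattice word} of shape $\lambda$ has length $n$, has $\lambda_{k+1}$ entries equal to $k$, and has at least as many entries $k$ as $k+1$ in each prefix. An example is the \emph{column word}, which lists $0,1,\dots,c-1$ for each column height $c$ of $\lambda$ in turn. We write $\le$ for dominance order on partitions. The next lemma is from \cite{GP}; see also \cite[Section 3]{PT}.

\begin{lem}[Garsia--Procesi]\label{gp}
We have $M(\lambda)(q)=P_\lambda(q)$. The set $M(\lambda)$ is the multicomplex whose maximal elements are the lattice words of shape $\lambda$, which have degree $d_\lambda$. If $\mu\le\lambda$ then $M(\lambda)\subseteq M(\mu)$.
\end{lem}

We also use the standard relations
\begin{equation}\label{dom}
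\lambda^{(k)}\le\lambda^{(k+1)},\qquad \mu\le\lambda\ \Longrightarrow\ \mu^{(k)}\le\lambda^{(k)}.
\end{equation}
The first is clear. For the second, suppose that after sorting the boxes are lost from row $i$ of $\lambda$ and row $i'$ of $\mu$. Failure requires the $s$th partial sums of $\lambda$ and $\mu$ to agree for some $i\le s<i'$. Then $\lambda_s\le\mu_s=\mu_{s+1}\le\lambda_{s+1}$, so these parts are equal and the $(s-1)$st partial sums agree. Descending to $s=i$ gives $\lambda_i=\lambda_{i+1}$, a contradiction.

\begin{example}\label{hooks}
For the hook $\lambda=(n-k,1^k)$, induction using \eqref{rec} and Pascal's rule gives
\[
P_\lambda=[k]!\sum_{j=0}^k\binom{n-k-1+j}{j}q^j .
\]
This enumerates the stable multicomplex $\{a\in\cC_n: a_{k+1}+\dots+a_n\le k\}$. Hence every hook is realizable.
\end{example}

\begin{lem}\label{spread}
Let $\lambda$ have at most $r$ rows, and let $1\le d\le d_\lambda$.
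\begin{enumerate}
\item $M(\lambda)$ is closed under moving nonzero entries to the right within the first $n$ positions, keeping their order.
\item $b_d(\lambda)\ge2^{\lfloor d/r^2\rfloor}$.
\item Let $W(j,e)$ count the distinct tails $(a_{j+1},\dots,a_n)$ of words $a\in M(\lambda)_d$ with $a_1+\dots+a_j=e$. If $n\ge6d$ then $W(j,e)\le b_d(\lambda)(2d/n)^{e/r}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), suppose $a_{i+1}=0$ and $a$ lies below the lattice word $v$. Exchange $a_i$ and $a_{i+1}$. If $v_i\le v_{i+1}$, the result still lies below $v$. Otherwise it lies below the lattice word obtained by exchanging $v_i$ and $v_{i+1}$.

For (2), put $m=\lfloor d/r^2\rfloor$. The first $2m$ columns have height at least two and contribute degree at most $d$ to the column word. Group them in consecutive pairs. In each pair we may exchange the last entry of the first column with the zero that follows it. Lowering the entries of the remaining columns gives $2^m$ words of degree $d$.

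For (3), a tail determines a partition $\kappa$ of $j$ through \eqref{rec}, with $e\le d_\kappa$. Lower the column word of $\kappa$ from the right until it has degree $e$, and put it before the tail. This prefix is supported in the first $2e$ positions and has at least $f=\lceil e/r\rceil$ nonzero entries. In the support of the whole word, replace the $f$ smallest positions by any set $F$ of $f$ unused positions in $(2d,n]$. Write the nonzero entries on the new support in their original order. By (1) the result lies in $M(\lambda)_d$. Together with $F$ it determines the tail. Therefore $W(j,e)\binom{n-3d}{f}\le b_d(\lambda)\binom df$, which gives (3).
\end{proof}

\section{Lexicographic order and combinatorial results about codes}\label{lexsec}

Write $a\prec a'$ if $a_i<a'_i$ at the largest index where the words differ. All initial segments and intervals refer to this order. If $S$ lies in the cube $\{0,\dots,L-1\}^m$, let $\lex(S)$ consist of the first $|S_d|$ words of degree $d$ in the cube, for every $d$.

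\begin{thm}[Clements--Lindstr\"om \cite{CL}]\label{cl}
We have $\partial\lex(S)\subseteq\lex(\partial S)$. In particular, if $S$ is a multicomplex then so is $\lex(S)$.
\end{thm}

A cube $Q$ also has the \emph{normalized matching property} \cite{A}: if $\emptyset\ne S\subseteq Q_d$ and $d\ge1$, then $|\partial S|/|Q_{d-1}|\ge|S|/|Q_d|$.

\begin{defn}
For $d,m\ge1$, let $a$ be the $m$th word of degree $d$ in $\cC^L$. Let $\partial^L_d(m)$ count the words of degree $d-1$ in $\cC^L$ that precede $a$. Let $p^L_d(m)+1$ be the position of the last nonzero entry of $a$. Set $\partial_d^L(m)=0$ if $m=0$ or $d\le0$.
\end{defn}

\begin{lem}\label{criterion}
If $\partial_d(b_d(\lambda))\le b_{d-1}(\lambda)$ for all $d$, then $\lambda$ is realizable.
\end{lem}

\begin{proof}
Take the first $b_d(\lambda)$ words of each degree $d$ in $\cC_n$. By Lemma \ref{cover}, a word covered by one of these precedes it. By hypothesis it has also been taken.
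\end{proof}

A \emph{block} of \emph{length} $p$ and \emph{shift} $s$ is the set of words in $\cC^L$ with prescribed entries after position $p$, these entries having sum $s$. Its generating function is $q^s\cC_p^L(q)$. Group the words $x\prec a$ by the last position where they differ from $a$ and by their entry there. This gives
\begin{equation}\label{blocks}
\sum_{x\in\cC^L,\ x\prec a}q^{|x|}=\sum_{s=0}^{|a|-1}q^s\,\cC^L_{p_s}(q)\qquad(a\in\cC^L),
\end{equation}
where $p_0+1\ge p_1+1\ge\cdots$ lists each position $i$ exactly $a_i$ times. Write $\alpha(p,e)=\binom{p+e-1}{e}$ for the number of all words of degree $e$ on $p$ positions, which is zero for $e<0$.

\begin{lem}\label{interval}
Let $I$ be an interval of $\cC^L_n$, let $d\ge1$, and let $t\ge0$ be an integer. Then
\begin{align}
|I_{d-1}|&\le|I_d|+2\cdot8^d,\label{upper}\\
(n+d)|I_{d-1}|&\ge(t+1)|I_d|-\sum_{j=0}^t(t+1-j)\binom{n+j+1}{j+1}.\label{lower}
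\end{align}
\end{lem}

\begin{proof}
The interval consists of whole blocks of length $2d+1$ and parts of at most two more. The polynomial $\cC^L_{2d+1}(q)$ is symmetric and unimodal of degree at least $2d$. So a whole block has at least as many words of degree $d$ as of degree $d-1$. Any block of this length has at most $8^d$ words of degree $d-1$. This proves \eqref{upper}.

Write $I=\{x\in\cC^L:a'\preceq x\prec a\}$, and let $i$ be the last position where $a'$ and $a$ differ. Split the words of $I$ with $x_i<a_i$ into blocks according to their last difference from $a'$, counting $\{a'\}$ as a block of length zero. No two of these blocks have the same length and shift. Split the words with $x_i=a_i$ according to their last difference from $a$. No two of these blocks have the same shift. Thus the blocks of shift $d-j$ contain at most $\sum_{p=0}^n\alpha(p,j)\le\binom{n+j+1}{j+1}$ words of degree $d$.

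For a multicomplex $S$ on $p$ positions, summing the entries of the words in $S_j$ gives
\begin{equation}\label{count}
j|S_j|\le\sum_{x\in S_{j-1}}\sum_{i=1}^p(x_i+1)=(p+j-1)|S_{j-1}|.
\end{equation}
Applying this to each block and adding proves \eqref{lower}.
\end{proof}

The next lemma lets us use the recursion \eqref{rec}. The important point is that its error term does not depend on the numbers $m_k$.

\begin{lem}\label{merge}
Let $r\le L<\infty$ and $d\ge1$. For $0\le k<r$ let $m_k$ be the size of a finite set of words of degree $d-k$ in $\cC^L$, and put $m_r=0$. If $y_k\ge\max(\partial^L_{d-k}(m_k),m_{k+1})$ for $0\le k<r$, then
\[
\partial_d^L\Big(\sum m_k\Big)\le\sum y_k+(r+1)L!+2\cdot8^d .
\]
\end{lem}

\begin{proof}
Call a finite initial segment of $\cC^L$ \emph{aligned} if it is a union of blocks of length $L$. It then has the form $\cC_L\times S'$, where $S'$ is an initial segment of a cube of side $L$. Let $S^k$ be the largest aligned segment preceding the $m_k$th word of degree $d-k$, or the empty set if $m_k=0$. Put
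\[
R^k=S^0\cap\dots\cap S^k,\qquad F=\sum_{k<r}q^kR^k(q),\qquad z_k=y_k-|R^k_{d-k-1}|\ge0 .
\]
If $R^k=S^k$ then $m_k\le|R^k_{d-k}|+L!$. Otherwise $R^k=R^{k-1}$, and $m_k\le y_{k-1}=|R^k_{d-k}|+z_{k-1}$. Hence
\[
\sum m_k\le F_d+rL!+\sum y_k-F_{d-1},\qquad \sum y_k\ge F_{d-1}.
\]
By \eqref{upper}, it is enough to find $m'\ge F_d-L!$ with $\partial^L_d(m')\le F_{d-1}$. We may assume $F_d>0$. Let $S=\cC_L\times S'$ be the largest aligned segment preceding the $F_d$th word of degree $d$, and take $m'=|S_d|$. Then $F_d-L!\le m'<F_d$ and $\partial^L_d(m')\le|S_{d-1}|$. We show that $|S_{d-1}|\le F_{d-1}$.

The $R^k$ are nested and $r\le L$. So Theorem \ref{cl} gives $F=[L]!\,H(q)$ for a multicomplex $H=\lex(H)$ in a large cube of side $L$. Put $h=H(q)-S'(q)$. We claim that $h_e>0$ implies $h_{e'}\ge0$ for all $e'<e$. Indeed, $H_e$ then contains a word $v$ beyond $S'$. Given $x\in S'_{e'}$, repeatedly raise the first entry of $x$ that is less than the corresponding entry of $v$, until the degree is $e$. This preserves $x\preceq v$. So the result lies in $H$, and hence so does the original word.

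Put $g=[L]!$. Since $(gh)_d>0$, there is a largest $e_0$ with $g_{d-e_0}h_{e_0}>0$. Let $\tau=g_{d-1-e_0}/g_{d-e_0}\ge0$. Log-concavity of $g$ and the claim give $(g_{d-1-e}-\tau g_{d-e})h_e\ge0$ for every $e$. Thus $F_{d-1}-|S_{d-1}|=(gh)_{d-1}\ge\tau(gh)_d\ge0$.
\end{proof}

We close this section with estimates for the coefficient $\beta(p,e)$ of $q^e$ in $[p]!$.

\begin{lem}\label{ratio}
Fix $\gamma>0$. Let $e\ge1$ and $p\ge\gamma e$, with $p$ sufficiently large, and put $\theta=e/(p+e)$. The following hold with constants depending only on $\gamma$.
\begin{enumerate}
\item $\beta(p,e)\asymp\alpha(p,e)$ and $\beta(p,e-1)/\beta(p,e)=\theta(1+O(1/p))$.
\item Let $f=[p]!+\sum_{s\ge1}w_sq^s[p_s]!$ with $0\le w_s\le1$ and $p_s\le p$. If $e$ is sufficiently large then $f_{e-1}/f_e\le\theta(1+O(p^{-1}\log e))$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\rho=e/(p+e-1)$, which is bounded away from $1$. The numbers $\pi_i=\alpha(p,e-i)/\alpha(p,e)$ equal $\prod_{j<i}\frac{e-j}{p+e-1-j}$ for $i\le e$ and vanish for $i>e$. Comparing each factor with $\rho$ gives
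\[
0\le\rho^i-\pi_i\le i^2\rho^{i-1}/p .
\]
Write $\varphi(q)=\prod_{i\le p}(1-q^i)$, so that $[p]!=\varphi/(1-q)^p$. The numbers $|\varphi_i|$ are bounded by the coefficients of $\prod_{i\ge1}(1+q^i)$. Therefore
\[
\beta(p,e)/\alpha(p,e)=\sum_i\varphi_i\pi_i=\varphi(\rho)+O(1/p).
\]
On a compact subinterval of $[0,1)$, the function $\varphi$ is bounded away from zero and $\varphi'$ is bounded, uniformly in $p$. Replacing $e$ by $e-1$ changes $\rho$ by $O(1/p)$. This proves (1).

For (2), let $E_s=\max(0,\beta(p_s,e-s-1)-\theta\beta(p_s,e-s))$. By (1), it suffices to prove
\[
\sum_{s\ge1}E_s=O(\theta^2e^{-1}\log e)\,\alpha(p,e).
\]
Since $E_s\le\rho^{s+1}\alpha(p,e)$, the terms with $s>e/2$ obey this bound. Let $s\le e/2$, and let $K$ be a large constant. If $p_s\le p(1-Ke^{-1}\log e)$ then
\[
E_s\le\alpha(p_s,e-s-1)\le\Big(1-\frac{p-p_s}{p+e}\Big)^{e-s-1}\alpha(p,e-s-1)\le\frac{\rho^{s+1}}{e}\,\alpha(p,e).
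\]
Otherwise (1) applies to $(p_s,e-s)$ and gives $E_s=O(\theta e^{-1}\log e)\rho^s\alpha(p,e)$. Summing over $s\ge1$ finishes the proof.
\end{proof}

\section{Outlining the main theorem}\label{outline}

We deduce Theorem \ref{main} from four propositions, which are proven in the next four sections.

\begin{prop}\label{four}
Every partition with at most four rows is realizable.
\end{prop}

\begin{prop}\label{equal}
A partition with $m+1$ rows, $m$ of which have the same length, is realizable.
\end{prop}

\begin{prop}\label{bounded}
Fix $d\ge1$ and $r<L\le\infty$. Then $\partial^L_d(b_d(\lambda))\le b_{d-1}(\lambda)$ for all but finitely many $\lambda$ with at most $r$ rows.
\end{prop}

\begin{prop}\label{large}
For each $r\ge2$ there is a $d_0$ such that $\partial_d(b_d(\lambda))\le b_{d-1}(\lambda)$ for all $d\ge d_0$ and all $\lambda$ with at most $r$ rows.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
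Parts (1) and (3) are Propositions \ref{four} and \ref{equal}. For (2), take $d_0$ from Proposition \ref{large}, and apply Proposition \ref{bounded} with $L=\infty$ to each $d<d_0$. All but finitely many partitions with at most $r$ rows then satisfy the hypothesis of Lemma \ref{criterion}.
\end{proof}

\section{The four row case}\label{foursec}

We divide $P_\lambda$ by $1+q$ and realize the quotient by compressing toward the third coordinate. Call a partition \emph{strict} if its nonzero parts are distinct. Put $D_\lambda=d_\lambda$ if $\lambda$ is strict, and $D_\lambda=d_\lambda-1$ otherwise.

If $\lambda^{(k)}$ is strict, then either $\lambda$ is strict or the part $\lambda_{k+1}$ occurs exactly twice. By induction and \eqref{rec}, it follows that $1+q$ divides $P_\lambda$ whenever $\lambda$ is not strict. We also have
\begin{equation}\label{degrees}
k+d_{\lambda^{(k)}}\le d_\lambda\ \text{ always},\qquad k+d_{\lambda^{(k)}}\ge D_\lambda\ \text{ if $\lambda^{(k)}$ is strict}.
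\end{equation}
Let $G_\lambda$ be the part of the power series $P_\lambda/(1+q)$ of degree at most $D_\lambda$. Then $P_\lambda$ is the part of $(1+q)G_\lambda$ of degree at most $d_\lambda$. By \eqref{rec} and \eqref{degrees}, $G_\lambda$ is the part of $\sum_kq^kG_{\lambda^{(k)}}$ of degree at most $D_\lambda$.

We work with words in $\cC^4$ having $a_1=a_2=0$. Let $a[i]$ be the word $a$ with its third entry replaced by $i$. For $j\ge4$, a \emph{$j$-diagonal} is the set of words with a given value of $a_3+a_j$ and given entries elsewhere. The compression $C_j$ replaces the part of a set in each $j$-diagonal by the initial segment of that diagonal of the same size. Thus it makes $a_3$ as large as possible, and it preserves inclusions. Call a multicomplex \emph{supported} if, whenever it contains a word $a$ with $a_j=3$, it contains the word obtained from $a[2]$ by setting the $j$th entry to zero.

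\begin{lem}\label{compress}
If $N$ is a supported multicomplex, then so is $C_jN$.
\end{lem}

\begin{proof}
Fix the entries other than $a_3,a_j$, obtaining a slice of $N$ in $\{0,1,2\}\times\{0,1,2,3\}$. Suppose the slice has $H>0$ elements with $a_3+a_j=e$. The initial segment of size $H$ in this diagonal has as its shadow an initial segment, of size $\min(H,e)$ if $e\le2$ and $\min(H+1,3)$ if $e\ge3$. Any $H$ elements of the diagonal have a shadow at least this large, unless $e=3$ and one of them is $(0,3)$. In that case the slice contains $(0,2)$ and $(2,0)$, and it contains $(1,1)$ if $H\ge2$. So each compressed slice is a multicomplex. Inclusions between slices are preserved, so $C_jN$ is a multicomplex.

If a compressed slice contains $(0,3)$, it contains $(2,1)$ and hence $(2,0)$. This is the support condition at $j$. At another position, the condition says that one slice contains $\{0,1,2\}\times\{0,\dots,k\}$, where $k$ is the largest $j$th entry in a second slice. Compression fixes this rectangle and does not increase $k$.
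\end{proof}

\begin{lem}\label{family}
For the partitions $\lambda$ of $n\ge3$ with at most four rows, there are supported multicomplexes $N(\lambda)\subseteq\cC^4_n$ with $N(\lambda)(q)=G_\lambda$ such that:
\begin{enumerate}
\item if $\mu\le\lambda$ then $N(\lambda)\subseteq N(\mu)$;
\item if $\lambda_1=\lambda_2=\lambda_3$ and $a\in N(\lambda)$, then $a[2]\in N(\lambda)$;
\item if $\nu$ is a partition of $n+1$ with exactly four rows and $a\in N(\nu^{(3)})$, then $a[2]\in N(\nu^{(0)})$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n=3$, let $a_3$ range over the nonnegative integers less than the number of rows. For $n\ge4$ put
\[
\widetilde N(\lambda)=\{(b,k):b\in N(\lambda^{(k)}),\ |b|+k\le D_\lambda\},\qquad N(\lambda)=C_n\widetilde N(\lambda).
\]
The generating function is $G_\lambda$. By induction and \eqref{dom}, $\widetilde N(\lambda)$ is a multicomplex. It is supported, because the condition at position $n$ is (3) for $n-1$, and the support operation lowers degree. So Lemma \ref{compress} applies. Property (1) follows from \eqref{dom}, since $\mu<\lambda$ implies $D_\lambda\le d_\mu-1\le D_\mu$.

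We use three observations to prove (2) and (3). First, if $a=(b,K)\in N(\lambda)$, then $N(\lambda)$ contains $(b[0],K)$, which is last in its diagonal. Hence
\[
(b[i],K-i)\in\widetilde N(\lambda)\qquad\text{for }0\le i\le\min(K,2).
\]
Second, to prove $a[2]\in N(\mu)$ it suffices to find one $i$ with $(b[i],K+2-i)\in\widetilde N(\mu)$. Third, the degree restriction in $\widetilde N(\mu)$ removes no word of degree less than $d_\mu$.

For (2), suppose first that $K\le2$. Then $b[K]\in N(\lambda^{(0)})=N(\lambda^{(2)})$. Since $\lambda^{(2)}$ is not strict, \eqref{degrees} gives $|b[K]|+2<d_\lambda$. Thus $(b[K],2)\in\widetilde N(\lambda)$. If $K=3$, the first three parts of $\lambda^{(3)}$ are equal. By induction $b[2]\in N(\lambda^{(3)})$, and in the same way $(b[2],3)\in\widetilde N(\lambda)$.

For (3), put $\lambda=\nu^{(3)}$ and $\mu=\nu^{(0)}$. If $\nu_1=\nu_4$ then $\lambda=\mu$ and (2) applies. Otherwise the two boxes can be removed in either order, giving
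\[
\kappa:=\lambda^{(0)}=\mu^{(3)},\qquad d_\kappa=d_\mu-3 .
\]
If $K\le2$ then $b[K]\in N(\kappa)\subseteq N(\mu^{(2)})$ and $|b[K]|+2<d_\mu$. So $(b[K],2)\in\widetilde N(\mu)$.

If $K=3$ then $(b[2],1)\in\widetilde N(\lambda)$, so $b[2]\in N(\lambda^{(1)})\subseteq N(\kappa)$. Moreover $|b[2]|<d_\kappa$. This is automatic if $\kappa$ is not strict, and otherwise follows from $|b[2]|+1\le D_\lambda$ and \eqref{degrees}. Hence $(b[2],3)\in\widetilde N(\mu)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{four}]
We may assume $n\ge3$. Apply the compressions $C_j$ to $N(\lambda)$ until none has any effect. The process stops because each change increases the sum of the third entries. By Lemma \ref{compress} the result is a multicomplex. Its layers with $a_3=0,1,2$ are multicomplexes $N^0\supseteq N^1\supseteq N^2$ in $\{0,1,2,3\}^{n-3}$, with $\partial N^0\subseteq N^1$ and $\partial N^1\subseteq N^2$.

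By Theorem \ref{cl}, all these properties survive when each $N^i$ is replaced by $\lex(N^i)$. Now let $a_2$ take both values $0$ and $1$. We obtain a stable multicomplex in $\cC_n^4$ with generating function $(1+q)G_\lambda$. By Corollary \ref{stable}, its words of degree at most $d_\lambda$ form a Bruhat ideal with generating function $P_\lambda$.
\end{proof}

\section{The equal row case}\label{equalsec}

This section uses the following form of the Eisenbud--Green--Harris theorem \cite{O}. Suppose a homogeneous ideal in a complex polynomial ring with $N$ variables contains a regular sequence of $N$ forms of degree $L\ge2$. Then the Hilbert series of the quotient enumerates a multicomplex in $\{0,\dots,L-1\}^N$.

\begin{proof}[Proof of Proposition \ref{equal}]
We may assume $m\ge1$. Let $\lambda$ have $m$ rows of length $u$ and one more of length $v$. Consider the variety of pairs $(z,x)\in\C^{m+1}\times\C^n$ such that $x$ is a rearrangement of $v$ copies of $z_0$ and $u$ copies of each of $z_1,\dots,z_m$. Kumar and Procesi proved that its coordinate ring $A$ is free over $\C[z]$, with $A/(z)\cong H^*(\B^X)$ as graded rings \cite{KP}. So $A$ has a $\C[z]$-basis of monomials in $x$, enumerated by $P_\lambda$.

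Let $S_m$ permute $z_1,\dots,z_m$ and fix the other variables. The ring $R=A^{S_m}$ is free over $\C[z]^{S_m}$ with the same basis. It is therefore Cohen--Macaulay of dimension $m+1$, with Hilbert series $P_\lambda/((1-q)^{m+1}[m]!)$. The identities
\[
\sum_ix_i^k=vz_0^k+u(z_1^k+\dots+z_m^k)
\]
show that $R$ is generated by the $n+1$ linear forms $z_0,x_1,\dots,x_n$. They also express each relation $\prod_{j=0}^m(x_i-z_j)=0$ as a form of degree $m+1$ in these generators. At a common zero of these forms, every $x_i$ equals $z_0$ or is a root of one monic polynomial of degree $m$. So the $n+1$ coordinates take at most $m+1$ values, and the zero set has dimension at most $m+1$.

Reduce $R$ modulo $m+1$ general linear forms. The result has Hilbert series $P_\lambda/[m]!$. It is a quotient of a polynomial ring in $n-m$ variables by an ideal containing a regular sequence of $n-m$ forms of degree $m+1$. Hence $P_\lambda/[m]!=H(q)$ for a multicomplex $H\subseteq\{0,\dots,m\}^{n-m}$. The multicomplex $\cC_m\times\lex(H)$ is stable in $\cC_n^{m+1}$, and Corollary \ref{stable} applies.
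\end{proof}

\section{The bounded degree case}\label{boundedsec}

\begin{proof}[Proof of Proposition \ref{bounded}]
Let $\lambda$ have $h\le r$ rows. Put $k=n-\lambda_1$ and $b_e=b_e(\lambda)$, and assume $b_d>0$. The estimates below are uniform in $\lambda$ as $n\to\infty$.

Suppose first that $k<d$. Then $k\ge1$. Words of $M(\lambda)$ have at most $k$ nonzero entries, so $b_d=O(n^k)$. Lowering the column word gives a word of degree $d-1$ with exactly $k$ nonzero entries, all in the first $2k$ positions. Lemma \ref{spread}(1) then gives $b_{d-1}\ge\binom{n-2k}{k}$. On the other hand $\partial_d^L(m)=O(m^{(d-1)/d})$, since $\cC_p^L$ has on the order of $p^e$ words of each fixed degree $e$. The inequality follows for large $n$.

Now suppose $k\ge d$, so $h\ge2$. Call an entry of a word \emph{free} if it equals $1$ and its position exceeds $2d+2$. The \emph{core} of a word is the sum of its other entries. We claim that a word $a\in\cC_n$ of degree at most $d$ and core less than $h$ lies in $M(\lambda)$.

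Read $a$ from the right using \eqref{rec}, and let $\kappa$ be the partition of $j$ reached before reading $a_j$. If $\kappa$ is a single column we are done, since then $M(\kappa)=\cC_j$. Until that happens we maintain two conditions:
\begin{itemize}
\item the core of $(a_1,\dots,a_j)$ is less than the number of rows of $\kappa$;
\item if $j>2d+2$ then $a_1+\dots+a_j\le j-\kappa_1$.
\end{itemize}
They hold at the start, and they ensure that $\kappa^{(a_j)}$ is defined. A zero entry does not change the number of rows. It changes $j-\kappa_1$ only if $\kappa_1=\kappa_2$, and then the new value is at least $j/2-1$, which suffices. A nonzero entry lowers $j-\kappa_1$ by one, so it preserves the second condition. If it is not free, it lowers the core and removes at most one row. If it is free, it removes a row only when $\kappa$ is a hook. In that case $j-\kappa_1$ rows remain, which exceeds $a_1+\dots+a_{j-1}$. This proves the claim.

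Let $U=\cC_n^L\setminus M(\lambda)$. We may assume $U_{d-1}\ne\emptyset$. By the claim $t=d-h\ge1$, and every word of $U_d$ has at most $t$ free entries. Inserting a free entry in place of a zero takes $U_{d-1}$ into $U_d$. Therefore
\[
(n-3d-2)|U_{d-1}|\le t|U_d|.
\]
The set $U_d$ contains every word supported in $(h,n]$ with one entry $h$ and $t$ entries $1$. Thus $|U_d|\ge2\binom{n-h}{t+1}$.

Let $I$ consist of the words of $\cC_n^L$ after the $b_d$th word of degree $d$, so that $|I_d|=|U_d|$. The sum in \eqref{lower} is $(1+o(1))n^{t+1}/(t+1)!$. Hence
\[
(n+d)|I_{d-1}|\ge\big(t+\tfrac12-o(1)\big)|U_d|.
\]
For large $n$ we conclude that $|I_{d-1}|\ge|U_{d-1}|$. Taking complements in degree $d-1$ gives the proposition.
\end{proof}

\section{The large degree case}\label{largesec}

Fix $r\ge2$. In this section $d$ is sufficiently large in terms of $r$, all constants depend only on $r$, and $c$ denotes a positive constant that may change from line to line. Let $\lambda$ have at most $r$ rows, write $b_e=b_e(\lambda)$, and assume $b_d>0$. We divide the proof of Proposition \ref{large} according to the size of $p_d(b_d)$.

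\begin{lem}\label{dense}
If $p=p_d(b_d)\le d^{1+1/(2r)}$, then $\partial_d(b_d)\le b_{d-1}$.
\end{lem}

\begin{proof}
We have $b_d\le\binom{p+d}{d}$, so Lemma \ref{spread}(2) gives $p\ge cd$. By \eqref{blocks} and Lemma \ref{ratio}(2), there is a constant $K$ with
\begin{equation}\label{lexbound}
\partial_d(b_d)\le\frac{d}{p+d-K\log d}\,b_d .
\end{equation}
Choose the least $u$ such that $T=[r]^u$ has $T_d\ge b_d$, and put $V=[r]^{u-1}$. Note that $d\le(r-1)u$. The entries of words in $M(\lambda)$ are less than $r$. So Theorem \ref{cl} and the normalized matching property give
\begin{equation}\label{cubebound}
b_{d-1}\ge b_dT_{d-1}/T_d .
\end{equation}
If $V_d>0$ then $V_{d-k}\le d^kV_d<d^kb_d$, because a word of degree $d$ lies above at most $d^k$ words of degree $d-k$. If $V_d=0$ then $u\le d$ and $(r-1)u-d<r$, so $T_d\le d^r$ by symmetry. In either case
\begin{equation}\label{small}
T_d\le rd^r\binom{p+d}{d}.
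\end{equation}

For $1\le e\le d$, put $y_e=eT_e/T_{e-1}-e$. The count in \eqref{count}, omitting the entries that cannot be raised, gives
\[
y_e=u-1-\delta_e,\qquad \delta_e=\frac{ru\,V_{e-r}}{V_{e-r}+\dots+V_{e-1}} .
\]
By log-concavity of $V$, the sequence $\delta_e$ is nondecreasing. When $V_{i-1}>0$ we have $(u-i)/i\le V_i/V_{i-1}\le(u+i)/i$. The lower bound comes from raising zero entries, and the upper bound from \eqref{count}. These bounds give
\[
\delta_d\ge cu(d/u)^{r-1},\qquad \delta_e\le ru(2e/u)^{r-1}\quad(e\le u/2).
\]
So there is a constant $\eta>0$ such that $\delta_e\le\delta_d/2$ for $e\le\eta d$.

Suppose the lemma fails. By \eqref{lexbound} and \eqref{cubebound}, $y_e\ge y_d>p-K\log d$ for all $e\le d$. For $e\le\eta d$ we have the better bound
\[
y_e\ge y_d+\delta_d/2=(u-1+y_d)/2 .
\]
If $u\ge3p$ this is at least $2p-O(\log d)$. If $u<3p$ then $\delta_d\ge cp(d/p)^{r-1}\ge cp/\sqrt d$. In both cases $y_e\ge p+cp/\sqrt d$ for $e\le\eta d$. Hence
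\[
T_d\Big/\binom{p+d}{d}=\prod_{e=1}^d\frac{y_e+e}{p+e}\ge\Big(1+\frac c{\sqrt d}\Big)^{\lfloor\eta d\rfloor}\Big(1-\frac{K\log d}{p}\Big)^d\ge\exp(c\sqrt d).
\]
This contradicts \eqref{small}.
\end{proof}

For the remaining range, put $L=4r+2$. We first show that $\partial_d^L$ exceeds $\partial_d$ by a definite margin. We then prove the inequality for $\partial_d^L$ up to an error smaller than that margin.

\begin{lem}\label{gap}
If $p=p_d^L(m)>d^{1+1/(2r)}$, then $\partial^L_d(m)\ge\partial_d(m)+cmp^{-L}$.
\end{lem}

\begin{proof}
Let $a$ and $a'$ be the $m$th words of degree $d$ in $\cC^L$ and $\cC$ respectively. Put
\[
U=\{x\in\cC\setminus\cC^L:x\prec a\},\qquad I=\{x\in\cC:a'\prec x\preceq a\}.
\]
Then $|I_d|=|U_d|$ and $\partial_d^L(m)-\partial_d(m)=|I_{d-1}|-|U_{d-1}|$.

Let $p'\le p$ and $e\le d$, and consider the words of degree $e$ in $\cC_{p'}$. For $L<i\le p'$, the number with $x_i\ge L$ lies between $\beta(p',e-L)-\beta(p',e-i)$ and $\beta(p',e-L)$. The number with two specified entries at least $L$ is at most $\beta(p',e-2L)$. We have $\alpha(p,e-j)\le(d/p)^j\alpha(p,e)$ and $(d/p)^L\le p^{-2}$. By the Bonferroni inequalities, the number of these words outside $\cC^L$ is therefore
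\[
p'\beta(p',e-L)+O(\alpha(p,e-L)).
\]
Sum this over the blocks in \eqref{blocks}, and put $f=\sum_s(p_s/p)q^s[p_s]!$. By Lemma \ref{ratio}(1),
\[
|U_e|=pf_{e-L}(1+O(1/p))\qquad(e=d-1,d).
\]
In particular $|U_d|\ge cp\,\alpha(p,d-L)$. Since $d\log d/p\to0$ as $d\to\infty$, Lemma \ref{ratio}(2) gives
\[
(p+1+d)|U_{d-1}|\le(d-L+o(1))|U_d|.
\]

Now apply \eqref{lower} to $I\subseteq\cC_{p+1}$ with $t=d-L$. The binomial coefficients in the sum at least double at each step. So the sum is
\[
O\Big(\binom{p+t+2}{t+1}\Big)=O\Big(\frac pd\,\alpha(p,t)\Big)=O(|U_d|/d).
\]
Thus $(p+1+d)|I_{d-1}|\ge(d-L+1-o(1))|U_d|$. Subtracting gives
\[
|I_{d-1}|-|U_{d-1}|\ge c\,\alpha(p,d-L)\ge cp^{-L}\alpha(p+1,d)\ge cp^{-L}m.\qedhere
\]
\end{proof}

\begin{lem}\label{error}
If $p=p_d^L(b_d)>d^{1+1/(2r)}$, then $\partial_d^L(b_d)\le b_{d-1}+O(b_dp^{-L-1})$.
\end{lem}

\begin{proof}
For a partition $\kappa$ with at most $r$ rows, put
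\[
\varepsilon(\kappa,e)=\max\big(0,\ \partial^L_e(b_e(\kappa))-b_{e-1}(\kappa)\big).
\]
Apply Lemma \ref{merge} with $m_k=b_{e-k}(\kappa^{(k)})$ and $y_k=b_{e-k-1}(\kappa^{(k)})+\varepsilon(\kappa^{(k)},e-k)$, taking both to be zero for absent rows. The hypothesis holds because $M(\kappa^{(k+1)})\subseteq M(\kappa^{(k)})$. We obtain
\begin{equation}\label{errorrec}
\varepsilon(\kappa,e)\le\sum_k\varepsilon(\kappa^{(k)},e-k)+O(8^e).
\end{equation}

Put $J=3r^2(L+r+3)$. By Proposition \ref{bounded}, there is a constant $n_1$ such that $\varepsilon(\kappa,e)=0$ whenever $e\le J$ and $|\kappa|\ge n_1$. Since $M(\lambda)\subseteq\cC^L_n$ we have $n>p$. As $d$ is large, this gives $n\ge\max(n_1,6d)$.

Iterate \eqref{errorrec} starting from $(\lambda,d)$. Stop a branch when $e\le J$, when $b_e(\kappa)=0$, or when $|\kappa|=n_1$. The first two kinds of endpoint contribute nothing, and each endpoint of the third kind contributes at most $n_1!$. So every contribution comes from a pair $(\kappa,e)$ with $e>J$ and $b_e(\kappa)>0$, and is $O(8^e)$. The paths to such pairs with $|\kappa|=j$ are among the tails counted by $W(j,e)$. Lemma \ref{spread}(3) gives
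\[
\varepsilon(\lambda,d)=O\Big(nb_d\sum_{e>J}\big(8(2d/n)^{1/r}\big)^e\Big).
\]
Since $d/n<d/p\le p^{-1/(2r+1)}$ and $p$ is large, $8(2d/n)^{1/r}\le p^{-1/(3r^2)}$. The sum is therefore $O(p^{-L-r-3})$.

Finally, Lemma \ref{spread}(3) with $j=n$ and $e=d$ gives $(n/2d)^{d/r}\le b_d\le(p+1)^d$. Hence $n\le2d(p+1)^r\le p^{r+2}$, and $\varepsilon(\lambda,d)=O(b_dp^{-L-1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
By Lemma \ref{dense} we may assume $p_d(b_d)>d^{1+1/(2r)}$. Since $\cC^L\subseteq\cC$, the number $p=p_d^L(b_d)$ is at least $p_d(b_d)$. Lemmas \ref{gap} and \ref{error} give
\[
\partial_d(b_d)\le b_{d-1}-b_dp^{-L}\big(c-O(1/p)\big).
\]
As $p>d$, the right side is at most $b_{d-1}$ once $d$ is large in terms of $r$.
\end{proof}

\section{Open Questions}\label{open}

For each $r\ge5$, Theorem \ref{main} leaves at most finitely many partitions with $r$ rows undecided. By Lemma \ref{criterion}, a positive answer to the following question would settle all of them. For a given $\lambda$ it can be tested using \eqref{rec} and \eqref{blocks}, without searching through Bruhat ideals.

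\begin{question}
Does $\partial_d(b_d(\lambda))\le b_{d-1}(\lambda)$ hold for every partition $\lambda$ and every $d$?
\end{question}

The ideals of \cite{PT} give rise to ideals for parabolic Hessenberg varieties \cite{PT2}. We have not shown that ours do.

\begin{question}
Does Theorem \ref{main} extend to parabolic Hessenberg varieties, or to all nilpotent Hessenberg varieties, of the same Jordan types?
\end{question}

\end{document}
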